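# Failure of the mean-field limit for Coulomb gradient flows with a hard wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without boundaries, well-prepared Coulomb particles follow a mean-field equation for as long as its solution is regular. We show that with an impenetrable wall the initial density need not determine any limit. For Newtonian repulsion and quadratic attraction in a periodic half-space of dimension $d\ge2$, we find the exact condition on a stratified density under which the mean-field limit holds. When it is violated, well-prepared data for one smooth density produce uncountably many limits. These include the gradient flow of the energy and a flow in which mass sticks to the wall forever. Softening the wall selects the first, while cutting off the singularity of the kernel selects the second. The failure also occurs for logarithmic repulsion in the unit disc.

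*Keywords:* mean-field limit, Coulomb interaction, impenetrable boundary, modulated energy, strong confinement.

*MSC:* 35Q70, 82C22, 34A60.

## 1. Introduction

We study the particle system

$$
\dot x_i=\Pi_{x_i}\Big(-\frac1N\sum_{j\ne i}\nabla K(x_i-x_j)-\nabla V(x_i)\Big),\qquad i=1,\dots,N, \tag{1}
$$

in a closed convex domain $\Omega$. The interaction potential $K$ has a repulsive Coulomb singularity and $V$ is an external potential. The map $\Pi_x$ is the identity at interior points, and at boundary points it removes the normal component of an outward vector. Formally, the empirical measure $\mu_N=\frac1N\sum_i\delta_{x_i}$ approaches a solution of

$$
\partial_t\mu+\operatorname{div}\big(\mu\,\Pi(-\nabla K*\mu-\nabla V)\big)=0. \tag{2}
$$

Such systems describe overdamped charges in a container, swarms meeting the ground, and particle methods near a wall. In each case a positive fraction of the mass may collect on the boundary.

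Our aim is to decide whether (1) has a mean-field limit. Kimura, van Meurs and Yang [12] proved well-posedness of (1) for singular potentials. They expected the techniques available without boundary to extend to the passage $N\to\infty$, and left this as an open problem. We show that for the Coulomb singularity the answer is negative.

In the whole space the limit was obtained in [14, 10, 6] for various singular kernels, and by Serfaty [16] for Coulomb kernels in every dimension. There it holds for all data with vanishing modulated energy, provided the limiting solution is regular; see [11, 13] for recent developments. With a wall, well-posedness of (2) and convergence of particles are known for $C^1$ semiconvex kernels [18, 4].

The closest work is by Fetecau and Kovacic [7]. For Newtonian repulsion and quadratic attraction they found a family of equilibria of (2) that do not minimize the energy, and observed that particle simulations tend to select them. Numerical evidence that diffusion removes this effect is given in [8]. Their one-dimensional equilibria are the long-time states of the sticky flow below. In one dimension, however, sticking depends on a convention for coinciding particles. For $d\ge2$ particles never collide, and (1) is unambiguous.

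The mechanism is as follows. Across a charged sheet the normal force jumps by the surface density. The gradient flow releases mass from the wall as soon as the force on the inner side of the sheet points inward. Particles lying exactly on the wall all feel the average of the two one-sided forces, so they can remain pinned. The main difficulty is to get the particles onto the wall, because an incoming particle can be held up by those already there.

Section 2 states the results and Section 3 treats the continuum problems. Section 4 proves the positive results by a modulated energy estimate. Section 5 constructs the particle solutions that give the negative results.

## 2. Outline of the results

System (1) is the gradient flow of the discrete energy under a convex constraint. The energy decreases and blows up at collisions. Hence, for distinct initial points, there is a unique global solution, depending continuously on the data [3, 12].

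We write $\mathsf d$ for the bounded Lipschitz distance. A sequence of solutions *converges to* a curve $\mu(t)$ if $\sup_{t\le T}\mathsf d(\mu_N(t),\mu(t))\to0$ for every $T$. The number of particles may tend to infinity along a subsequence.

### 2.1. Periodic half-space, main results

Let $d\ge2$, $\mathbb T=\mathbb R/\mathbb Z$ and $x=(\xi,y)\in\mathbb T^{d-1}\times\mathbb R$. The Green function of $-\Delta$ on this cylinder is

$$
G(\xi,y)=-\frac{|y|}2+\sum_{p\in\mathbb Z^{d-1}\setminus\{0\}}\frac{e^{-2\pi|p||y|}}{4\pi|p|}\,e^{2\pi ip\cdot\xi}.
$$

**Assumption 1.**

1. $\Omega=\mathbb T^{d-1}\times[0,\infty)$, $K=G+y^2/2$ and $V=0$.
2. The initial probability density $\rho_0=\rho_0(y)$ is bounded and compactly supported in $y>0$.

Let $Y_0:(0,1)\to(0,\infty)$ be the quantile function of $\rho_0$, and let $\beta_0=\int y\rho_0\,dy$. For a function $Y$ on $(0,1)$, set

$$
[Y]=d\xi\otimes Y_\#ds,\qquad \bar Y=\int_0^1Y\,ds,\qquad f[Y](s)=s-\tfrac12-Y(s)+\bar Y .
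$$

If $Y$ is strictly increasing, $f[Y](s)$ is the vertical force exerted by $[Y]$ at height $Y(s)$. For scalars we write $\Pi_ya=a$ if $y>0$, and $\Pi_0a=\max\{a,0\}$.

**Definition 1 (Well-prepared data).** The modulated energy is

$$
F(\mu_N,\nu)=\iint_{x\ne x'}G(x-x')\,d(\mu_N-\nu)(x)\,d(\mu_N-\nu)(x').
$$

Initial data are *well prepared* if $F(\mu_N(0),\rho_0)\to0$ and $\int y\,d\mu_N(0)\to\beta_0$.

**Definition 2 (Continuum flows).** Both flows start from $Y_0$.

1. The *gradient flow* $Y$ solves $\partial_tY=\Pi_Yf[Y]$.
2. In the *sticky flow* $S$, each level $s$ obeys $\partial_tS=f[S]$ until it reaches zero, and stays at zero afterwards.

**Theorem 1 (Main result – hard wall).** *Let Assumption 1 hold.*

1. *If $\beta_0\ge\frac12$, every well-prepared sequence of solutions of (1) converges to $[Y]$.*
2. *If $\beta_0<\frac12$, one well-prepared sequence converges to $[Y]$ and another converges to $[S]$. As $t\to\infty$, the vertical marginals of these curves tend respectively to*
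$$
\mathbf 1_{[0,1]}\,dy\qquad\text{and}\qquad q_\infty\delta_0+\mathbf 1_{[q_\infty/2,\,1-q_\infty/2]}\,dy,\qquad q_\infty\in(0,\tfrac12].
$$
*Moreover, uncountably many curves are limits of well-prepared sequences.*

We next replace the wall by a steep potential. For equations with diffusion, this approximation of no-flux problems is studied in [1, 15].

**Definition 3 (Soft walls).** Let $U=0$ on $[0,\infty)$ and $U'(y)=\max\{y,-1\}$ for $y<0$. For $k\ge1$, the *soft-wall system* is (1) on $\mathbb T^{d-1}\times\mathbb R$ with $V=kU(y)$. Let $Y^k$ solve $\partial_tY^k=f[Y^k]-kU'(Y^k)$ with $Y^k(0)=Y_0$.

**Theorem 2 (Soft walls).** *For every $\beta_0$ and $k$, all well-prepared solutions of the soft-wall system converge to $[Y^k]$. Moreover, $\|Y^k(t)-Y(t)\|_{L^2}^2\le t/(8k)$.*

Regularizing the kernel has the opposite effect. Let $\chi_\eta$ be a standard radial mollifier of radius $\eta$.

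**Theorem 3 (Cut-off kernels).** *Let Assumption 1 hold with $\beta_0<\frac12$, but replace $G$ in (1) by $G*\chi_{\eta_N}$, where $\eta_N\to0$ and $\eta_N^{-d}=o(\log N)$. For independent initial positions with law $\rho_0$, the solutions converge to $[S]$ in probability.*

### 2.2. Bounded domain, main result

Periodicity is not responsible for the failure. The next example lies in the setting of [12]. Here "well prepared" means that the modulated energy with kernel $-\log|z|$ tends to zero.

**Theorem 4 (Main result – disc).** *Let $\Omega$ be the closed unit disc in $\mathbb R^2$, and let*

$$
K(z)=-\log|z|+\tfrac1{10}|z|^4,\qquad V(z)=-\tfrac1{10}|z|^4 .
$$

*There are a radial probability density $\rho_0\in C_c^\infty(\operatorname{int}\Omega)$, a time $T$, and two well-prepared sequences $\mu_N,\tilde\mu_N$ of solutions of (1) such that*

$$
\liminf_{N\to\infty}\ \sup_{t\le T}\ \mathsf d(\mu_N(t),\tilde\mu_N(t))>0 .
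$$

## 3. Analysis of the continuum problems

### 3.1. The gradient flow

We work with quantile functions, as in [2]. For nondecreasing $Y$, the energy of $[Y]$ equals $\frac12\|f[Y]\|_{L^2}^2-\frac1{24}$. This is a convex functional on $L^2(0,1)$ with gradient $-f[Y]$. Its flow under the constraint $Y\ge0$ exists and is unique [3], and it reads

$$
\partial_tY=f[Y]+\lambda,\qquad \lambda=(\tfrac12-s-\bar Y)_+\mathbf 1_{\{Y=0\}}\in[0,\tfrac12].
$$

**Lemma 5.** *The measure $[Y^k(t)]$ has density at most $\max\{\|\rho_0\|_\infty,1+k\}$, and $\|Y^k(t)-Y(t)\|^2_{L^2}\le t/(8k)$. If $\beta_0<\frac12$, then $Y(t,s)\to s$ as $t\to\infty$. If $\beta_0\ge\frac12$, then*

$$
Y=e^{-t}Y_0+(1-e^{-t})(s-\tfrac12+\beta_0)>0 .
$$

*Proof.* For $s>s'$, the difference $D=Y^k(s)-Y^k(s')$ starts above $(s-s')/\|\rho_0\|_\infty$. While positive, it satisfies $\dot D\ge s-s'-(1+k)D$. This gives the density bound.

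Let $z=\max\{-Y^k,0\}$. Since $f$ is dissipative, $Y\ge0$ and $\lambda Y=0$,

$$
\frac12\frac d{dt}\|Y^k-Y\|_{L^2}^2\le\int_0^1z\big(\tfrac12-k\min\{z,1\}\big)\,ds\le\frac1{16k}.
$$

In particular, $Y$ is nondecreasing in $s$.

Next, $0\le\bar Y'=\int\lambda\le\frac12(\frac12-\bar Y)_+^2$. If $\beta_0\ge\frac12$, then $\lambda=0$ and the formula follows. Otherwise $\bar Y$ increases to some $a\le\frac12$, and $Y(t,s)\to(s-\frac12+a)_+$. Integration in $s$ gives $a=\frac12(\frac12+a)^2$, so $a=\frac12$. ∎

### 3.2. The sticky flow

For a continuous function $\beta(t)$, define

$$
Z[\beta](t,s)=e^{-t}Y_0(s)+(1-e^{-t})(s-\tfrac12)+\int_0^te^{\tau-t}\beta(\tau)\,d\tau ,
$$

$$
\zeta[\beta](t,s)=\min_{\tau\le t}Z[\beta](\tau,s),\qquad q[\beta](t)=\big|\{s:\zeta[\beta](t,s)\le0\}\big| .
$$

**Lemma 6.** *The sticky flow exists and is unique. Its mean $\beta=\bar S$ and its wall mass $q=q[\beta]$ satisfy*

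$$
\beta'=q\Big(\frac{1-q}2-\beta\Big),\qquad\beta(0)=\beta_0. \tag{3}
$$

*If $(\tilde\beta,\tilde q)$ satisfies (3) and $\tilde q=q[\tilde\beta]$ on $[0,T]$ up to errors $O(\varepsilon)$, then $(\tilde\beta,\tilde q)=(\beta,q)+O(\varepsilon)$. If $\beta_0<\frac12$, then*

$$
\beta(t)<\frac{1-q(t)}2\quad\text{for all }t, \tag{4}
$$

*and $S(t,s)\to(s-q_\infty/2)\mathbf 1_{\{s>q_\infty\}}$ for some $q_\infty\in(0,\frac12]$.*

*Proof.* Both $Z[\beta]$ and $\zeta[\beta]$ increase in $s$ with slope at least $c_0=\min\{1,\|\rho_0\|_\infty^{-1}\}$. Hence $q[\beta]$ is continuous in $t$, and

$$
|q[\beta](t)-q[\tilde\beta](t)|\le c_0^{-1}\sup_{\tau\le t}|\beta-\tilde\beta| .
$$

Picard iteration and Gronwall's lemma give a unique global solution of (3), and the stability statement.

A sticky flow equals $Z[\bar S]\mathbf 1_{\{\zeta[\bar S]>0\}}$, and integrating its velocity over $s>q$ gives (3). Conversely, if $\beta$ solves (3), then $S=Z[\beta]\mathbf 1_{\{\zeta[\beta]>0\}}$ satisfies $(\bar S-\beta)'=-(\bar S-\beta)$. So $S$ is a sticky flow.

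Let $\beta_0<\frac12$. A level $s$ arriving at time $\tau$ has nonpositive velocity, so $s\le\frac12-\beta(\tau)$. In particular $q\le\frac12$. If $q(t)=0$, then (4) is clear. Otherwise let $t'\le t$ be the first time at which $q$ equals $q(t)$. Letting $s\uparrow q(t)$ gives

$$
\beta(t')\le\tfrac12-q(t)<\tfrac12(1-q(t)).
$$

On $[t',t]$ equation (3) has constant coefficients, so it preserves the strict inequality. This proves (4).

If $q\equiv0$, then $\beta\equiv\beta_0$ and $Z\to s-\frac12+\beta_0$, which is negative for small $s$. This contradiction shows $q\uparrow q_\infty>0$. Then $\beta\to(1-q_\infty)/2$, and the limit of $S$ follows. ∎

**Remark 1.** With the convention of [7], a sheet of mass $q$ on the wall feels the average force, namely the center of mass minus $(1-q)/2$. For $S$ this is negative by (4). For $Y$ it is nonpositive at almost every time, since the levels on the wall then satisfy $s\le\frac12-\bar Y$. Thus both $[Y]$ and $[S]$ solve (2), whose weak solutions are therefore not unique, even for smooth data.

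### 3.3. Proof of Theorem 3

The mollified force has Lipschitz constant at most $C\eta^{-d}$, and the reaction of a flat wall is monotone. Dobrushin's coupling argument [5, 4] gives

$$
W_2(\mu_N(t),[Y^\eta(t)])\le e^{C\eta^{-d}t}\,W_2(\mu_N(0),\rho_0),
$$

where $Y^\eta(0)=Y_0$ and

$$
\partial_tY^\eta=\Pi_{Y^\eta}\Big(\int_0^1\gamma\big(Y^\eta(s)-Y^\eta(s')\big)\,ds'-Y^\eta+\bar Y^\eta\Big).
$$

Here $\gamma$ is odd, nondecreasing, and equal to $\frac12$ on $[\eta,\infty)$. The expected initial distance is $O(N^{-c})$ for some $c>0$ [9]. It therefore suffices to prove $Y^\eta\to S$ in $L^1$, uniformly on $[0,T]$.

Write $\tilde\beta=\bar Y^\eta$, and let $\tilde q$ be the wall mass. Work on the maximal interval on which the force at $y=0$ is negative, so that the wall is absorbing.

Since $\gamma$ is nondecreasing, distances between free levels shrink at most by the factor $e^{-t}$. The free density is thus at most $e^T\|\rho_0\|_\infty$. Consequently:

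- A free level has velocity $f[Y^\eta]+O(\eta)$ at heights $y\ge\eta$, and at most this velocity at lower heights.
- The force at $y=0$ is $\tilde\beta-(1-\tilde q)/2+O(\eta)$.

The unprojected forces have mean zero, so the second fact gives (3) up to $O(\eta)$. By the first, levels with $\zeta[\tilde\beta]>C\eta$ are free and equal $Z[\tilde\beta]+O(\eta)$, while levels with $\zeta[\tilde\beta]<-C\eta$ have been absorbed. Hence $\tilde q=q[\tilde\beta]+O(\eta)$.

Lemma 6 yields $(\tilde\beta,\tilde q)=(\beta,q)+O(\eta)$. By (4), for small $\eta$ the force at the wall stays negative on all of $[0,T]$. The description of the levels then gives $\|Y^\eta-S\|_{L^1}=O(\eta)$. ∎

## 4. Analysis via modulated energy estimates

We follow the method of Duerinckx and Serfaty [6, 16]. For stratified densities its commutator estimate has a short proof.

Let $\nu$ be a compactly supported probability measure with bounded density depending only on $y$. Put $\sigma=\mu_N-\nu$ and $M(y)=\sigma(\{y'\le y\})$. For a Lipschitz function $u(y)$, set

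$$
Q=\iint_{x\ne x'}(u(y)-u(y'))\,\partial_yG(x-x')\,d\sigma\,d\sigma .
$$

**Lemma 7 (Commutator estimate).** *There is $C=C(d)$ such that $F^*=F(\mu_N,\nu)+CN^{-1/d}$ satisfies*

$$
\|M\|_{L^2}^2\le F^*,\qquad |Q|\le C\|u'\|_\infty F^* .
$$

*If $F^*\to0$, then $\mathsf d(\mu_N,\nu)\to0$, uniformly for $\nu$ supported in a fixed compact set.*

*Proof.* Let $\eta=N^{-1/d}$ and $G_\eta(\xi,y)=G(\xi,|y|+\eta)$. If $P_a$ is the periodic Poisson kernel, then

$$
D:=G-G_\eta=\frac12\int_{|y|}^{|y|+\eta}P_a(\xi)\,da\ \ge0,\qquad D*\nu=\frac\eta2 .
$$

Set $I=\iint G_\eta\,d\sigma\,d\sigma$ and $J=N^{-2}\sum_{i\ne j}D(x_i-x_j)$. Since $G_\eta(0)\le C\eta^{1-d}$,

$$
I+J=F+\frac{G_\eta(0)}N+\frac\eta2\le F^*. \tag{5}
$$

Expand in $\xi$. For $p\ne0$, let $\kappa=2\pi|p|$ and $h_p=\frac1{2\kappa}e^{-\kappa|\cdot|}*\hat\sigma_p$, so that $-h_p''+\kappa^2h_p=\hat\sigma_p$. For $p=0$, take $\kappa=0$ and $h_0'=-M$. Then

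$$
I=\sum_pe^{-\kappa\eta}\int\big(|h_p'|^2+\kappa^2|h_p|^2\big)\,dy\ \ge\ \|M\|_{L^2}^2 .
$$

Thus $I$ controls $\sigma$ against each test function $e^{2\pi ip\cdot\xi}\varphi(y)$ with $\varphi\in C_c^\infty$. This proves the last assertion.

Mollifying $\hat\sigma_p$ and integrating by parts, we find that the contribution of $G_\eta$ to $Q$ is

$$
\sum_pe^{-\kappa\eta}\int u'\big(|h_p'|^2-\kappa^2|h_p|^2\big)\,dy .
$$

Its modulus is at most $\|u'\|_\infty I$.

Finally, $|a\,\partial_aP_a|\le(d-1)P_a$, because this holds for the Euclidean Poisson kernel and survives periodization. Hence $|y\,\partial_yD|\le(d-1)D$. The contribution of $D$ to $Q$ is therefore at most $(d-1)\|u'\|_\infty(J+\frac32\eta)$. We conclude by (5). ∎

**Proof of Theorem 2 and Theorem 1(1).** Let $\nu=[Y^k]$ in the first case. In the second, let $\nu=[Y]$ and put $k=0$. By Lemma 5, $\nu$ has a bounded, compactly supported density $\rho$. It is transported by the Lipschitz field $u\,e_d$, where

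$$
u(t,y)=\int_{-\infty}^y\rho-\tfrac12-y+\int y'\,d\nu-kU'(y).
$$

Put $\delta=\int y\,d\sigma$ and $w_i=\dot x_i-u(y_i)e_d$. Let $E_i=-\nabla G*\sigma(x_i)$, with the self-interaction omitted. Then

$$
w_i=E_i+(\delta+\lambda_i)e_d ,
$$

where $\lambda_i\ge0$ is the reaction of the hard wall. If $\lambda_i>0$, then $y_i=\dot y_i=0$, so $w_i\cdot e_d=-u(t,0)=\frac12-\beta_0\le0$. In all cases, $E_i\cdot w_i\ge|w_i|^2-|\delta||w_i|$.

Differentiation gives

$$
F'=-\frac2N\sum_iE_i\cdot w_i+Q,\qquad
\delta'=\frac1N\sum_iw_i\cdot e_d-\delta-\int(\rho-kU'')M\,dy .
$$

The function $\rho-kU''$ is bounded in $L^2$. Young's inequality and Lemma 7 yield $(F^*+\delta^2)'\le C(F^*+\delta^2)$. Gronwall's lemma and Lemma 7 prove the convergence. The remaining estimate of Theorem 2 is in Lemma 5. ∎

## 5. Analysis via layered configurations

### 5.1. The reduced system

Let $\Lambda_n=\frac1n\mathbb Z\times\frac1{n^2}\mathbb Z^{d-2}\subset\mathbb T^{d-1}$. A configuration with $m$ *layers* consists of the points

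$$
\big(a+\tfrac{\theta_j}ne_1,\ y_j\big),\qquad a\in\Lambda_n,\quad j=1,\dots,m .
$$

We call $\theta_j\in\mathbb T$ the *phase* of layer $j$. This form is preserved by (1), by uniqueness and by invariance under $\Lambda_n$ and the reflections of $\xi_2,\dots,\xi_{d-1}$. By symmetry, a layer exerts no force on itself.

Let $G_2(\theta,h)=-\frac1{4\pi}\log(2\cosh2\pi h-2\cos2\pi\theta)$ be the Green function for $d=2$. Write $-\nabla G_2=(A,B)$, so that

$$
A=\frac{\sin2\pi\theta}{2(\cosh2\pi h-\cos2\pi\theta)},\qquad
B=\frac{\sinh2\pi h}{2(\cosh2\pi h-\cos2\pi\theta)} .
$$

Averaging $G$ over $\Lambda_n$ at the point $(\frac\theta ne_1,\frac hn)$ gives

$$
\frac1n\Big(G_2+\sum_{p'\in\mathbb Z^{d-2}\setminus\{0\}}\Gamma_{2\pi n|p'|}\Big)(\theta,h),
$$

where $\Gamma_\kappa$ is the Green function of $-\Delta+\kappa^2$ on $\mathbb T\times\mathbb R$. The gradient of the sum over $p'$ is $O(e^{-cn})$ outside any fixed neighbourhood of the origin. The layers therefore obey a system of the form

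$$
\begin{aligned}
\dot\theta_j&=\frac nm\,\omega(y_j)\sum_{i\ne j}A\big(\theta_j-\theta_i,n(y_j-y_i)\big)+o(1),\\
\dot y_j&=\Pi_{y_j}\,\omega(y_j)\Big[\frac1m\sum_{i\ne j}B\big(\theta_j-\theta_i,n(y_j-y_i)\big)+b(y_j,\mathbf y)+o(1)\Big].
\end{aligned}\tag{6}
$$

Here $\mathbf y=(y_1,\dots,y_m)$, $\omega=1$, and $b(y,\mathbf y)=\bar y-y$, where $\bar y$ is the mean height. The errors tend to zero as $n\to\infty$ with $m$ fixed, uniformly while the points $(\theta_j,ny_j)$ stay a fixed distance apart. For use in the disc, we allow any smooth $\omega>0$ and any smooth $b$.

Let $s_j=(j-\frac12)/m$. In the associated *sheet system*, $y_j$ solves

$$
\dot y_j=\omega(y_j)\big[s_j-\tfrac12+b(y_j,\mathbf y)\big] \tag{7}
$$

until it reaches zero, and then stays there.

### 5.2. Landing on the wall

We call the phases

$$
\phi_1=0,\qquad\phi_{\ell+1}=\phi_\ell+\frac1{2\ell}
$$

*staggered*. They aim each layer at the middle of a gap left by its predecessors.

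**Lemma 8 (Landing).** *Consider a global solution of the sheet system with $0<y_1(0)<\dots<y_m(0)$. Suppose that:*

*(a) The free sheets stay strictly ordered. Those that reach the wall do so with nonzero speed, at times $t_1<t_2<\cdots$.*

*(b) $b(0,\mathbf y(t))<\frac{m-\ell}{2m}$ for $t_\ell\le t\le t_{\ell+1}$ and $\ell\ge1$, where $t_{\ell+1}=\infty$ after the last arrival.*

*Start (6) from the same heights, with staggered phases. Then, as $n\to\infty$, its heights converge locally uniformly to those of the sheet system.*

*Proof.* Put $t_0=0$. We prove the following statement by induction on $\ell$.

> $(I_\ell)$ For each $t\in(t_\ell,t_{\ell+1})$, the heights converge uniformly on $[0,t]$. For large $n$, layers $1,\dots,\ell$ lie on the wall at time $t$, and their phases converge, as a set, to $\phi_\ell+\frac1\ell\mathbb Z$. For $j>\ell$, $\theta_j(t)\to\phi_j$.

Between layers whose heights differ by a fixed amount, $A=O(e^{-cn})$ and $B=\pm\frac12+O(e^{-cn})$. Such interactions reproduce (7) and change phases by $o(1)$. This proves $(I_0)$.

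For $\ell$ phases, define

$$
\mathcal W(\theta)=\sum_{i<l}G_2(\theta_i-\theta_l,0).
$$

On the convex chamber $\theta_1<\dots<\theta_\ell<\theta_1+1$, this function is translation invariant and uniformly convex transversally to the diagonal. It is minimized by equal spacing, and an upper bound on it keeps the phases separated.

**Step 1: relaxation between arrivals.** Suppose that $\ell$ layers lie on the wall with separated phases, and that the others are far from it. The normal force on a wall layer is

$$
\omega(0)\Big[-\frac{m-\ell}{2m}+b(0,\mathbf y)+o(1)\Big],
$$

which is negative by (b). These layers stay on the wall, and their phases satisfy

$$
\dot\theta=-\frac nm\,\omega(0)\nabla\mathcal W(\theta)+o(1).
$$

So $\mathcal W$ increases by at most $o(1)$, and the mean phase changes by $o(1)$. By uniform convexity, after any fixed positive time the phases are within $o(1)$ of the equally spaced configuration with the same mean.

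**Step 2: the incoming layer.** Assume $(I_\ell)$ and let $j=\ell+1$. By (a), there are $\varepsilon,p>0$ such that

$$
s_j-\tfrac12+b(y,\mathbf y)\le-2p\qquad(0\le y\le y_j) \tag{8}
$$

whenever $\mathbf y$ is in a fixed small neighbourhood of the sheet trajectory on $[t_j-\varepsilon,t_j+\varepsilon]$. In this neighbourhood the layers above $j$ remain far from each other and from layer $j$.

Start at time $t_j-\varepsilon$. Layer $j$ pushes the wall layers toward the wall. Since $-\frac{m-j}{2m}\le s_j-\frac12$, inequality (8) shows that they remain on it.

Put $h=ny_j$, and let $0<v_1<\dots<v_\ell<1$ be the wall phases relative to $\theta_j$. By $(I_\ell)$ and the choice of $\phi_j$, initially $v=v^*+o(1)$, where $v_i^*=(i-\frac12)/\ell$. Moreover,

$$
\dot v_i=\frac nm\Big[\omega(0)\big(A(v_i,h)-\partial_i\mathcal W(v)\big)+\omega(y_j)\sum_lA(v_l,h)\Big]+o(1). \tag{9}
$$

With the same function $h(t)$, let $w$ start from $v^*$ and solve

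$$
\dot w_i=\frac nm\,\omega(0)\big(A(w_i,h)-\partial_i\mathcal W(w)\big).
$$

Reflection symmetry gives $w_{\ell+1-i}=1-w_i$. Hence $\sum_lA(w_l,h)=0$, and $w$ solves (9) without the error term.

**Step 3: a comparison principle.** For $i\le\ell/2$ we have $0<w_i<\frac12$, and

$$
\frac{m\,\dot w_i}{n\,\omega(0)}=\sum_{\substack{l\le\ell/2\\ l\ne i}}\frac{\sin2\pi w_i}{\cos2\pi w_l-\cos2\pi w_i}+\frac{\cot2\pi w_i}2-\mathbf 1_{\{\ell\text{ odd}\}}\frac{\tan\pi w_i}2+A(w_i,h).
$$

The right-hand side increases with each $w_l$, $l\ne i$. The last term is nonnegative, and $v^*$ is an equilibrium when that term is omitted. By Kamke's comparison principle for cooperative systems on a convex set [17], $w_i\ge v_i^*$ for $i\le\ell/2$.

Thus each $w_i$ is at least as far from $\mathbb Z$ as $v_i^*$. Since $B(\theta,h)$ decreases with $\operatorname{dist}(\theta,\mathbb Z)$,

$$
\sum_iB(w_i,h)\le\sum_iB(v_i^*,h)=\frac\ell2\tanh(\pi\ell h)\le\frac\ell2. \tag{10}
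$$

In words, the wall layers never repel the incoming layer more strongly than a uniform sheet would.

**Step 4: closing the estimates.** For $\operatorname{dist}(\theta,\mathbb Z)\ge1/(4\ell)$ and $h\ge0$,

$$
|A|+|\partial_\theta A|+|B-\tfrac12|+|\partial_\theta B|\le Ce^{-2\pi h}.
$$

Fix a small $\delta>0$ and a large $C_0$. Work on the maximal time interval on which $y_j>0$, the heights stay in the neighbourhood of Step 2, $|v-w|\le\delta$, and $\mathcal W(v)\le C_0$.

By (8) and (10), $\dot y_j\le-p\,\omega(y_j)$ for large $n$. Therefore

$$
\int ne^{-2\pi h}\,dt\le C. \tag{11}
$$

Convexity and translation invariance of $\mathcal W$, together with Young's inequality, give

$$
\frac d{dt}|v-w|\le Cne^{-2\pi h}|v-w|+o(1),\qquad
\frac d{dt}\mathcal W(v)\le Cne^{-4\pi h}+o(1).
$$

The constants $C$ do not depend on $C_0$. By (11), $|v-w|=o(1)$ and $\mathcal W(v)\le C_1$, with $C_1$ independent of $C_0$. We take $C_0=C_1+1$.

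The vertical velocity of layer $j$ differs from (7) by $O(e^{-2\pi h})+o(1)$, and this has integral $o(1)$. The heights therefore follow the sheet system. For large $n$ the interval can end only through the arrival of layer $j$, which occurs at time $t_j+o(1)$. When $\ell=0$ this conclusion is immediate.

Finally, $|\dot\theta_j|\le Cne^{-2\pi h}|v-w|+o(1)$, so $\theta_j=\phi_j+o(1)$ on arrival. The $j$ wall phases are then $\phi_j+\{0,w_1,\dots,w_\ell\}+o(1)$, and they are separated. Since $\sum_iw_i=\ell/2$, their mean is within $o(1)$ of that of $\phi_j+\{0,\frac1j,\dots,\frac\ell j\}$. Step 1 gives $(I_{\ell+1})$. ∎

### 5.3. Proof of Theorem 1(2)

Take $m\ge2$ and initial heights $y_j(0)=Y_0(s_j)+O(1/m)$, positive and strictly ordered. We always send $n\to\infty$ first and $m\to\infty$ afterwards. A diagonal choice $n=n(m)$ then gives the required sequences.

**The data are well prepared.** Write $G=-|y|/2+R$. Since $R*\rho_0=0$,

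$$
F(\mu_N,\rho_0)=\|M\|_{L^2}^2+\frac1{N^2}\sum_{i\ne l}R(x_i-x_l).
$$

The first term is $O(m^{-2})$. Pairs in different layers contribute $o(1)$ as $n\to\infty$, uniformly in the phases.

Pairs in one layer give a Riemann sum of $G(\cdot,0)$, whose integral is zero. The singularity is harmless, since the lattice points with $0<|\xi|<\varepsilon$ contribute $O(\varepsilon\log\frac1\varepsilon+n^{-1}\log n)$. The centers of mass also converge. Thus the data are well prepared, uniformly in the phases.

**Staggered phases give $[S]$.** When $\ell$ sheets have arrived, summing (7) gives

$$
\bar y'=\frac\ell m\Big(\frac{m-\ell}{2m}-\bar y\Big). \tag{12}
$$

We check the hypotheses of Lemma 8. Consecutive free sheets stay ordered, because their distance $D$ solves $\dot D=1/m-D$. The top sheet never arrives.

Tangential arrivals can be removed successively. Until sheet $j$ arrives,

$$
e^ty_j(t)=y_j(0)+g_j(t),
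$$

where the $C^1$ function $g_j$ depends only on $\bar y(0)$ and $y_1(0),\dots,y_{j-1}(0)$. By Sard's theorem, an arbitrarily small change of $y_j(0)$ makes $-y_j(0)$ a regular value of $g_j$. We compensate by changing $y_m(0)$, so that $\bar y(0)$ is fixed. This gives (a).

At time $t_\ell$ we have $\bar y<\frac12-s_\ell\le\frac{m-\ell}{2m}$. Equation (12) preserves the strict inequality up to $t_{\ell+1}$, which is (b).

By Lemma 8, the layers converge to the sheets. Before its arrival, $y_j=Z[\bar y](t,s_j)+O(1/m)$. Hence $\ell/m=q[\bar y]+O(1/m)$, and Lemma 6 gives $\bar y=\beta+O(1/m)$ on $[0,T]$.

It follows that $y_j=S(t,s_j)+O(1/m)$, except for the boundedly many indices with $|\zeta[\beta](t,s_j)|\le C/m$. The empirical measures therefore converge to $[S]$.

**Aligned phases give $[Y]$.** If all phases are zero, they remain zero by reflection symmetry. Absence of collisions keeps the heights strictly ordered, and

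$$
\dot y_j=\Pi_{y_j}f^n_j(\mathbf y),\qquad f^n_j(\mathbf y)=\frac1m\sum_{i\ne j}\gamma_n(y_j-y_i)-y_j+\bar y .
$$

Here $\gamma_n$ is odd, and

$$
\gamma_n(y)=\frac12\sum_{p\in n\mathbb Z\times n^2\mathbb Z^{d-2}}e^{-2\pi|p|y}\qquad(y>0).
$$

This function decreases in $y>0$ and tends to $\frac12$ as $n\to\infty$. In particular, $f^n$ is dissipative on ordered configurations.

Let $\mathbf z$ solve $\dot z_j=\Pi_{z_j}(s_j-\frac12-z_j+\bar z)$ with the same initial heights. This flow preserves weak ordering. Put $z_j^\varepsilon=z_j+j\varepsilon$. For fixed $m$ and $\varepsilon$,

$$
\frac12\frac d{dt}|\mathbf y-\mathbf z^\varepsilon|^2\le\big(C\varepsilon+o(1)\big)|\mathbf y-\mathbf z^\varepsilon|+C\varepsilon .
$$

The last term bounds the contribution of the reaction acting on $\mathbf z$. The reaction acting on $\mathbf y$ has the favourable sign. Letting $n\to\infty$ and then $\varepsilon\to0$ gives $\mathbf y\to\mathbf z$.

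The step function with values $z_j$ solves the equation of $Y$, with $s$ replaced by its step approximation. By monotonicity, its $L^2$ distance from $Y(t)$ is at most the initial distance plus $t/m$. The empirical measures converge to $[Y]$.

**Intermediate limits.** Lemmas 5 and 6 give the stated long-time limits. They also give $\beta(T)<\bar Y(T)$ for large $T$.

Use the phases $\vartheta\phi_j$ with $\vartheta\in[0,1]$. The center of mass at time $T$ depends continuously on $\vartheta$. For each $a\in(\beta(T),\bar Y(T))$ and all large $N$, some $\vartheta_N$ makes it equal to $a$.

These data are well prepared and have bounded energy. The dissipation identity makes the curves uniformly $\frac12$-Hölder in $W_2$, with locally bounded second moments. A subsequence converges to a curve whose center of mass at time $T$ is $a$. Different values of $a$ give different limits. ∎

### 5.4. Proof of Theorem 4

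Choose a smooth radial $\rho_0$ with half its mass in $\{|z|^2\le0.01\}$ and half in $\{0.98\le|z|^2\le0.99\}$. Let $m$ be a multiple of $10$. Place $n\ge3$ equally spaced particles on each circle $|z|^2=r_j$, chosen to enclose mass $1-s_j$.

These data are well prepared for all phases. Indeed, as $n\to\infty$ their modulated energy tends to

$$
\int_0^1|M_m(a)-M_0(a)|^2\,\frac{da}a ,
$$

where $M_m(a)$ and $M_0(a)$ are the masses of the circles and of $\rho_0$ within radius $a$. This tends to zero because $|M_m-M_0|\le\min\{1/m,M_0\}$ and $M_0(a)\le Ca^2$.

Rotational symmetry of order $n$ is preserved. Under this symmetry, the two quartic terms together exert the force $-cz$, where

$$
c(t)=\tfrac45\int|z|^2\,d\mu_N .
$$

In the coordinates $z=e^{2\pi(-y+i\xi)}$,

$$
-\log|z-z'|=2\pi G_2(\xi-\xi',y-y')+\pi(y+y').
$$

The circles therefore solve (6) with $\omega(y)=e^{4\pi y}/(2\pi)$ and $b=-\frac12+ce^{-4\pi y}$. The only error is a term $1/(2N)$ inside the bracket. In the variables $r_j=e^{-4\pi y_j}$, the sheet system is

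$$
\dot r_j=2(1-s_j-cr_j)\quad\text{until }r_j=1 .
$$

Its free sheets stay strictly ordered.

**Staggered phases.** Put $R=\frac1m\sum_{j>m/2}r_j$. While the inner sheets are free,

$$
R'=\tfrac14-2cR,\qquad c\le\tfrac45(\tfrac12+R).
$$

For $t\le\frac15$ this gives $R\le0.055$ and $c\le0.444$. The outer sheets then satisfy $\dot r_j\ge0.112$, so they all arrive transversally before time $\frac15$.

Afterwards $c=\frac45(\frac12+R)$. Uniformly in $m$, $R$ increases to the positive root $R_*$ of $\frac85(\frac12+R)R=\frac14$. Thus

$$
0.21<R_*<0.22,\qquad c\to c_*=\frac1{8R_*}\in(0.568,\,0.576).
$$

The inner sheets never arrive. Indeed, let $g'=2-2cg$ and $g(0)=0$. Then $R\ge g/8$, and for $j>m/2$,

$$
r_j\le g/2+0.01\le4R+0.01<0.89 .
$$

Condition (b) reads $c<1-\ell/(2m)$, and it holds because $\ell\le m/2$. Lemma 8 applies and gives the first sequence $\mu_N$.

Let $H(\mu)$ be the integral of $|z|^2$ over the innermost three fifths of the mass of $\mu$. For the sheet system,

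$$
H=R+\frac1{10}\longrightarrow\frac1{8c_*}+\frac1{10}\qquad(t\to\infty). \tag{13}
$$

**Aligned phases.** Let $\tilde\mu_N$ start from the same circles, with all phases zero. The phases stay zero and the circles stay strictly ordered.

Sum the radial equations over the innermost $3m/5$ circles. Their mutual $B$-terms cancel. Each outer circle contributes $B(0,h)=\frac12\coth\pi h\ge\frac12$. Hence

$$
\frac d{dt}H(\tilde\mu_N)\le\frac9{25}-2\tilde c\,H(\tilde\mu_N),\qquad \tilde c=\tfrac45\int|z|^2\,d\tilde\mu_N. \tag{14}
$$

Both $H$ and the second moment are uniformly continuous for $\mathsf d$ on the disc. Suppose that the distance between the two sequences tended to zero on $[0,T]$ along a subsequence. Then (13) and (14) would give

$$
\frac1{8c_*}+\frac1{10}\le\frac9{50c_*}+\varepsilon(T),
$$

where $\varepsilon(T)\to0$ as $T\to\infty$. Without the error term this inequality is equivalent to $c_*\le0.55$. Since $c_*>0.568$, it fails for large $T$. ∎

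**Remark 2.** By continuous dependence at fixed $N$, sufficiently small open neighbourhoods of the configurations constructed above have the same limits. The failure is therefore not confined to null sets of initial positions.

Our results do not determine the behaviour of independent samples with the exact Coulomb kernel, and the neighbourhoods in Remark 2 may have very small probability. Theorem 3 and the simulations in [7] support the following statement, which we have not proved.

**Conjecture.** *Under Assumption 1, solutions of (1) with independent initial positions of law $\rho_0$ converge in probability to $[S]$.*
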